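# The Méléard–Tran superprocess limit from the renewal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méléard and Tran showed that the trait marginal of a competing population with fast ageing converges to a superprocess with age-averaged coefficients. We give a short proof. Observe the population at a uniformly random time. Shifting that time by a few lifetimes barely changes its law, but acts on the ages as a renewal semigroup. The renewal theorem then forces the ages to be in equilibrium. We also make explicit two conditions that the original statement leaves tacit and without which it is false.

## 1. The theorem

### The model

Let $\mathcal X$ be a closed subset of a Euclidean space and $E=\mathcal X\times\mathbb R_+$. Write $\mathcal M(\cdot)$ for the finite measures with the weak topology, $|\mu|$ for total mass, $\bar\mu$ for the marginal on $\mathcal X$, and $\|\cdot\|$ for the supremum norm.

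In the population $X^n_t\in\mathcal M(E)$, each individual has mass $1/n$, a trait $x$, and an age $a$ that grows at speed $n$. It gives birth at rate $nr+b$ and dies at rate $nr+d+X^n_tU$, where $\mu U(z)=\int U(z,z')\mu(dz')$. A child has age $0$. With probability $1-p(x,a)$ it has its parent's trait $x$. Otherwise it has trait $x+h$, with $h\sim\pi^n(x,dh)$. Put
$$\Pi_nf(x)=\int f(x+h)\,\pi^n(x,dh),\qquad A_nf=n(\Pi_nf-f).$$

We use the following hypotheses from [MT].

**(H1)** The functions $r,b,d,U$ are nonnegative, bounded and continuous.

**(H2)** There is a Feller generator $A:D\subset C_b(\mathcal X)\to C_b(\mathcal X)$ with $\|A_nf-Af\|\to0$ for $f\in D$. If $\mathcal X$ is not compact, then for some $\ell_1\ge\ell_0\ge2$ we have $C_b^{\ell_1}\subset D$ and $|Af|\le C\sum_{|k|\le\ell_0}|\partial^kf|$ for $f\in C_b^{\ell_1}$.

**(H3)** $X^n_0\Rightarrow X_0$ in $\mathcal M(E)$, and $\sup_n\mathbb E|X_0^n|^3<\infty$.

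"Feller" means that the restriction of $A$ to $D_0=\{f\in D:f,Af\in C_0\}$ generates a strongly continuous positive contraction semigroup on $C_0(\mathcal X)$. Strong continuity on all of $C_b$ is a special case. Indeed, for noncompact $\mathcal X$ the function $w=(1+|x|^2)^{-1}$ satisfies $Aw\le Cw$, so the semigroup preserves $C_0$.

Define
$$S(x,a)=e^{-\int_0^ar(x,v)dv},\qquad Z(x)=\int_0^\infty S(x,a)\,da,\qquad m(x,a)=\frac{S(x,a)}{Z(x)}.$$
Let $\hat\psi(x)=\int\psi(x,a)m(x,a)\,da$, and define $\hat U(x,y)$ by averaging both ages. Put
$$c=\widehat{pr},\qquad g(\nu,x)=\hat b(x)-\hat d(x)-\int\hat U(x,y)\,\nu(dy).$$

A continuous $\mathcal M(\mathcal X)$-valued process $Y$ *solves* (MP) if, for every $f\in D$,
$$M^f_t=\langle Y_t,f\rangle-\langle Y_0,f\rangle-\int_0^t\langle Y_s,\,cAf+g(Y_s,\cdot)f\rangle\,ds$$
is a square-integrable martingale with bracket $2\int_0^t\langle Y_s,\hat rf^2\rangle\,ds$.

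The two tacit conditions are these.

**(R)** $Z$ is finite, and the coefficients $\hat r=1/Z$ and $c$ are continuous.

**(G)** The closure $B$ of $(cA,D_0)$ is a Feller generator on $C_0(\mathcal X)$.

**Theorem** ([MT, Theorem 3.1]). *Assume (H1)–(H3) and (R), and let $T>0$.*

*(a) The sequence $(\bar X^n)$ is tight in $\mathbb D([0,T],\mathcal M(\mathcal X))$. Every limit point is continuous and solves (MP), with the initial law of $\bar X_0$.*

*(b) Under (G), this solution is unique in law, and $\bar X^n$ converges to it.*

In place of (R) and (G), [MT] assumes $r(x,a)\ge\underline r(a)$ with $\int\underline r=\infty$. We do not need that assumption, and it is not sufficient. Section 6 gives a counterexample for each clause of (R) and for (G). It also shows that (G) is equivalent to the asserted uniqueness when $b=d=U=0$.

Condition (R) holds if $p$ is continuous and $\int_0^\infty\exp(-\int_0^a\underline r)\,da<\infty$. Condition (G) holds if $c\equiv0$. By the Dorroh–Lumer theorem [Do, Lu], it also holds for every bounded continuous $c>0$.

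### Previous work and what is new

Limits without interaction were obtained by Bose and Kaj [BK] and by Athreya, Athreya and Iyer [AAI]. For the interacting theorem, the only proof I know is that of [MT], which follows Kurtz's occupation-measure method [K]. Later averaging results such as [BC, KSV, AP] concern other models or hypotheses.

We keep the usual outline of tightness, identification and uniqueness. The three long arguments of [MT] are replaced as follows (numbering is that of the arXiv version).

| Step | In [MT] | Here |
|---|---|---|
| Traits stay tight | Vague tightness, iterated integral inequalities, upgrade to the weak topology (3.2–3.3) | One supermartingale |
| Ages stay tight | Couplings and two Bernstein estimates (3.5–3.6) | A first-moment count |
| Ages equilibrate | Disintegration of occupation measures, solution of a weak stationary equation (3.4, 3.7) | A time shift and the renewal theorem |

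The last replacement also closes a gap. Competition is quadratic in $X^n_t$, so convergence of $X^n_t\,dt$ does not identify its limit: $\sin nt$ tends weakly to $0$, but $\sin^2nt$ does not. For the same reason, the almost-every-time assertion of [MT, Proposition 3.4] does not follow from the occupation-measure limit. Our Proposition 4 treats nonlinear functionals directly.

The invariance of time-averaged laws is the classical Krylov–Bogolyubov idea, which also underlies [K]. Renewal theory is the traditional tool for age-dependent branching without interaction. The uniqueness argument in Section 5 is Dawson's [Da], as in [MT].

Sections 2–5 are the whole proof when $p$ is continuous and $\inf\hat r>0$. The latter is automatic for compact $\mathcal X$. The argument of [MT] uses both properties, to take weak limits and to apply Girsanov's theorem. The appendix removes them.

## 2. Tightness of the traits

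Constants $C$ may depend on $T$ and on fixed test functions, but not on $n$. Write $N_t=|X^n_t|$ and $N^*=\sup_{t\le T}N_t$. The mean value of $\varphi$ at a child of $(x,a)$ is
$$J_n\varphi(x,a)=\varphi(x,0)+p(x,a)\,(\Pi_n-I)[\varphi(\cdot,0)](x).$$

Let $\varphi_t(x,a)$ be bounded and measurable. Suppose it is absolutely continuous along the lines $t\mapsto(t,x,a+nt)$, with bounded derivative $\dot\varphi$ along them. Compensating births and deaths gives a local martingale $M$, with jumps at most $\|\varphi\|/n$, such that
$$
\begin{aligned}
d\langle X^n_t,\varphi_t\rangle&=\langle X^n_t,\ \dot\varphi_t+(nr+b)J_n\varphi_t-(nr+d+X^n_tU)\varphi_t\rangle\,dt+dM_t,\\
d\langle M\rangle_t&=\tfrac1n\langle X^n_t,\ (nr+b)J_n(\varphi_t^2)+(nr+d+X^n_tU)\varphi_t^2\rangle\,dt\le C(1+N_t^2)\,dt.
\end{aligned}\tag{1}
$$
For a function $f$ of the trait alone, the drift is
$$\langle X^n_t,\ (r+b/n)\,p\,A_nf+(b-d-X^n_tU)f\rangle.\tag{2}$$

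**Moments.** The process $N$ jumps by $\pm1/n$. The births and deaths at rate $nr$ contribute $6N\langle X^n,r\rangle$ to the drift of $N^3$. The other births contribute at most $\|b\|N(3N^2+3N+1)$, and the other deaths contribute negatively. So $e^{-Ct}(1+N_t^3)$ is a nonnegative supermartingale, and
$$\sup_{t\le T}\mathbb EN_t^3\le C,\qquad \mathbb P(N^*>\lambda)\le C\lambda^{-3}.\tag{3}$$
In particular, $M$ in (1) is a square-integrable martingale.

**Mutations are small.** We have $\|\Pi_nf-f\|=O(1/n)$ on $D_0$, which is dense in $C_0$. Hence
$$\Pi_nf\to f\quad\text{uniformly for }f\in C_0,\quad\text{locally uniformly for }f\in C_b.\tag{4}$$
For the second claim, take a compactly supported cutoff $0\le\chi\le1$. On $\{\chi=1\}$ we have $|\Pi_nf-f|\le|\Pi_n(\chi f)-\chi f|+\|f\|\,|\Pi_n\chi-\chi|$.

Call a sequence of processes *C-tight* if it is tight and its limit points are continuous.

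**Lemma 1.** *The sequence $(\bar X^n)$ is C-tight, and*
$$\lim_{R\to\infty}\limsup_n\sup_{t\le T}\mathbb E\bar X^n_t(|x|>R)=0.$$

*Proof.* By Jakubowski's criterion [P, Theorem II.4.1], C-tightness follows from two conditions:

1. $\langle\bar X^n,f\rangle$ is C-tight for each $f$ in a separating subset of $C_b$ containing $1$.
2. For each $\varepsilon>0$, some compact $K$ satisfies $\sup_n\mathbb P(\sup_{t\le T}\bar X^n_t(K^c)>\varepsilon)<\varepsilon$.

For $f\in D\cup\{1\}$, the finite-variation part and the bracket are Lipschitz in time with constant $C(1+N^*)^2$. The jumps are $O(1/n)$. Martingales starting at $0$ with C-tight brackets are tight [JS, VI.4.13], so (3) gives condition 1.

The remaining claims are trivial for compact $\mathcal X$. Otherwise, take a smooth $f_1$ with values in $[0,1]$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. For $R\ge1$ put
$$f_R(x)=f_1(x/R),\qquad w_R=f_R+1/R.$$
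By (H2), $|Af_R|\le Cw_R$. Thus $A_nw_R\le Cw_R$ for $n\ge n(R)$, with $C$ independent of $R$. By (2), $e^{-Ct}\langle\bar X^n_t,w_R\rangle$ is then a nonnegative supermartingale.

Its initial mean tends to $0$ as $n\to\infty$ and then $R\to\infty$. This proves the displayed limit. The maximal inequality gives condition 2, after enlarging $K$ to handle finitely many $n$. ∎

## 3. Averaging

Let $\tau$ be uniform on $[0,T]$ and independent of the populations. Let $\Lambda_n=\mathbb EX^n_\tau$ be the mean measure at that time.

**Lemma 2.** *The measures $\Lambda_n$ are tight on $E$, and the laws of $X^n_\tau$ are tight on $\mathcal M(E)$.*

*Proof.* By Lemma 1, it suffices for the first claim to bound $\Lambda_n(K\times(L,\infty))$ for compact $K$. The death rate is at least $nr$. So, given the past, an individual at $(x,a)$ survives a further time $v/n$ with probability at most
$$q_v(x,a)=S(x,a+v)/S(x,a).$$
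These continuous functions decrease to $0$ as $v\to\infty$.

The individuals present at time $0$ contribute at most $\mathbb E\langle X^n_0,q_v\rangle+C\,\mathbb P(n\tau<v)$, for any $v$. Letting $n\to\infty$ and then $v\to\infty$ shows that their contribution vanishes.

By (3), the expected number of births before time $T$ is at most $Cn^2$. A newborn with trait $x$ has mass $1/n$. Its expected time at ages above $L$ is at most $n^{-1}\int_L^\infty S(x,a)\,da$. Therefore
$$\limsup_n\Lambda_n(K\times(L,\infty))\le C\sup_{x\in K}\int_L^\infty S(x,a)\,da.\tag{5}$$
Since $Z$ is finite and continuous, Dini's theorem shows that the right side tends to $0$ as $L\to\infty$.

For the second claim, choose compact sets $K_j\subset E$, $j\ge1$, with $\sup_n\Lambda_n(K_j^c)\le\varepsilon4^{-j}$. By Markov's inequality, with probability at least $1-2\varepsilon$ the measure $X^n_\tau$ lies in the compact set $\{\mu:|\mu|\le C/\varepsilon,\ \mu(K_j^c)\le2^{-j}\ \forall j\}$. ∎

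The fast births and deaths have the same rate, so on average they act like resetting an individual's age. Accordingly, let $P_u$ be the semigroup of a single particle whose trait is fixed and whose age grows at unit speed and is reset to $0$ at rate $r(x,a)$. Its backward equation is
$$P_u\psi(x,a)=\psi(x,a+u)+\int_0^ur(x,a+v)\big[P_{u-v}\psi(x,0)-P_{u-v}\psi(x,a+v)\big]dv.\tag{6}$$
Since $r$ is bounded and continuous, Picard iteration shows that $P_u\psi(x,a)$ is jointly continuous for $\psi\in C_b(E)$.

We use the renewal theorem in the following form [F, Chapter XI]. Suppose a renewal process has an almost surely finite delay and non-lattice waiting times with tail $S$ and finite mean $Z$. Then the time since the last renewal converges in law to the density $S/Z$. Our waiting times have density $r(x,\cdot)S(x,\cdot)$, so
$$P_u\psi(x,a)\longrightarrow\hat\psi(x)\quad\text{as }u\to\infty,\qquad\psi\in C_b(E).\tag{7}$$
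Only this pointwise convergence is needed.

**Lemma 3.** *Let $\psi\in C_b(E)$ vanish for $x$ outside a compact set. For fixed $u>0$,*
$$\sup_{t\le T}\mathbb E\big|\langle X^n_{t+u/n},\psi\rangle-\langle X^n_t,P_u\psi\rangle\big|\longrightarrow0.$$

*Proof.* Apply (1) on $[t,t+u/n]$ to $\varphi_s=P_{u-n(s-t)}\psi$. By (6),
$$\dot\varphi_s=-nr\,[\varphi_s(x,0)-\varphi_s].$$
So the terms of order $n$ cancel, except for $nrp\,(\Pi_n-I)[\varphi_s(\cdot,0)]$.

Put $h_v=P_v\psi(\cdot,0)\in C_c(\mathcal X)$. By (3), with horizon $T+u$, the expectation is at most
$$C\Big(\int_0^u\|\Pi_nh_v-h_v\|\,dv+\frac un+\sqrt{\frac un}\Big).$$
The three terms come from mutation, from $b,d,U$, and from the martingale. The integral tends to $0$ by (4) and dominated convergence. ∎

Write $\nu\otimes m=\nu(dx)\,m(x,a)\,da$. By (R) and Scheffé's lemma, $x\mapsto m(x,\cdot)$ is continuous in $L^1$. Hence averaging preserves bounded continuity, and $\nu\mapsto\nu\otimes m$ is continuous.

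**Proposition 4.** *If $\Phi:\mathcal M(E)\to\mathbb R$ is continuous and $|\Phi(\mu)|\le C(1+|\mu|^2)$, then*
$$\mathbb E\int_0^T\big|\Phi(X^n_t)-\Phi(\bar X^n_t\otimes m)\big|\,dt\longrightarrow0.$$

*Proof.* Let $\xi$ be a subsequential limit in law of $X^n_\tau$. Take $\phi\in C_c(E)$ and put $\psi=\phi-\hat\phi$, so that $\hat\psi=0$.

The laws of $\tau$ and $\tau+u/n$ differ by $O(1/n)$ in total variation. So $X^n_{\tau+u/n}$ has the same limit $\xi$, and Lemma 3 gives
$$\langle\xi,\psi\rangle\overset{\rm law}{=}\langle\xi,P_u\psi\rangle\qquad\text{for every }u>0.$$
By (7) and dominated convergence, the right side tends to $0$ almost surely as $u\to\infty$. Hence $\langle\xi,\phi\rangle=\langle\bar\xi,\hat\phi\rangle$ almost surely. Taking a countable dense set of $\phi$ gives $\xi=\bar\xi\otimes m$.

By Lemma 2 and continuous mapping, $\Phi(X^n_\tau)-\Phi(\bar X^n_\tau\otimes m)$ therefore tends to $0$ in law. It is uniformly integrable by (3), so it tends to $0$ in $L^1$. ∎

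## 4. Proof of (a)

Assume that $p$ is continuous; Appendix A treats the other case. Fix $f\in D$, let $M^n$ be its martingale in (1), and put
$$\Phi_1(\mu)=\langle\mu,\ prAf+(b-d-\mu U)f\rangle,\qquad\Phi_2(\mu)=2\langle\mu,rf^2\rangle.$$
Both satisfy the hypotheses of Proposition 4. At $\mu=\nu\otimes m$ they equal the drift and the bracket density in (MP).

The drift (2) differs from $\Phi_1(X^n_t)$ by $o(1)N_t$. The density of $\langle M^n\rangle$ differs from $\Phi_2(X^n_t)$ by at most
$$C\langle X^n_t,|\Pi_n(f^2)-f^2|\rangle+C(1+N_t^2)/n.$$
Both errors vanish in $L^1(\mathbb P\otimes dt)$, by (3), (4) and the tightness of $\Lambda_n$. Proposition 4 now gives, with errors tending to $0$ in $L^1$,
$$
\begin{aligned}
M^n_t&=\langle\bar X^n_t,f\rangle-\langle\bar X^n_0,f\rangle-\int_0^t\Phi_1(\bar X^n_s\otimes m)\,ds+o(1),\\
\langle M^n\rangle_t&=\int_0^t\Phi_2(\bar X^n_s\otimes m)\,ds+o(1).
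\end{aligned}
$$

Let $\bar X^n\Rightarrow Y$ along a subsequence. By Lemma 1, $Y$ is continuous. So the finite-dimensional laws of $(\bar X^n,M^n,\langle M^n\rangle)$ converge to those of $(Y,M^f,2\int_0^\cdot\langle Y_s,\hat rf^2\rangle ds)$. Burkholder's inequality, (1) and (3) give
$$\mathbb E\sup_{t\le T}|M^n_t|^3\le C\big(\mathbb E\langle M^n\rangle_T^{3/2}+n^{-3}\big)\le C.$$
Thus the martingales $M^n$ and $(M^n)^2-\langle M^n\rangle$ are bounded in $L^{3/2}$, and their limits are martingales in the filtration of $Y$. This is (MP). ∎

## 5. Proof of (b)

First, $1\in D$ and the semigroup $Q_t$ generated by $B$ is conservative. For compact $\mathcal X$, solve $f-Af=1$. Then $\|f-1\|\le\|(I-A_n)(f-1)\|\to0$, so $f=1$ and $B1=0$. For noncompact $\mathcal X$, we have $1\in C_b^{\ell_1}$, and both $1-f_R\to1$ and $B(1-f_R)\to0$ boundedly and pointwise. By closure, (MP) extends to $f\in D(B)$, with $Bf$ in place of $cAf$.

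We use the classical Dawson–Watanabe theorem, which involves neither ages nor interaction ([Li, Chapter 7], [P, Section II.5]). For fixed $\gamma\in C_b$, the problem (MP) on $D(B)\cup\{1\}$ with $g\equiv\gamma$ is well posed. Its solution is a continuous strong Markov process satisfying, for $0\le f\in C_0$,
$$\mathbb E_\mu e^{-\langle Y_t,f\rangle}=e^{-\langle\mu,u_t\rangle},\qquad\partial_tu=Bu+\gamma u-\hat ru^2,\quad u_0=f.\tag{8}$$
Here $u\ge0$ is the mild solution, which is classical if $f\in D(B)$.

Assume $\inf\hat r>0$; Appendix B treats the other case. Let $Y$ solve (MP). By the Itô isometry, $f\mapsto M^f$ extends to a martingale measure $M$ with intensity $2\hat r(x)Y_s(dx)\,ds$. Put
$$\sigma=T\wedge\inf\{t:|Y_t|\ge k\},\qquad h_s(x)=\frac{g(Y_s,x)}{2\hat r(x)}1_{s<\sigma},\qquad W_t=\int_0^t\!\!\int h\,dM.$$
The bracket of $W$ is bounded. So $\mathbb P'=\exp(-W_T-\frac12\langle W\rangle_T)\,\mathbb P$ is an equivalent probability, under which $Y_0$ has the same law.

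By Girsanov's theorem, under $\mathbb P'$ the process $Y$ solves the problem with $g\equiv0$ up to time $\sigma$. Call its martingale measure $M'$. Continue $Y$ after $\sigma$ by the Dawson–Watanabe process. The classical theorem then determines the $\mathbb P'$-law of $Y_{\cdot\wedge\sigma}$.

The density $d\mathbb P/d\mathbb P'$ is the stochastic exponential of $\iint h\,dM'$. It is a functional of the stopped path, defined under that law. Hence the $\mathbb P$-law of $Y_{\cdot\wedge\sigma}$ is determined too. Letting $k\to\infty$ gives uniqueness, and (a) gives convergence. ∎

## 6. Why (R) and (G) cannot be omitted

This section is not used in the proof. Take $b=d=U=0$ throughout, and let $\zeta$ be the Feller diffusion with $\zeta_0=1$ and $d\langle\zeta\rangle=2\zeta\,dt$.

In the examples, $\mathcal X=[0,1]$ and $\pi^n(x,\cdot)=\delta_{(1-x)/n}$. Then (H2) holds for the generator $Af=(1-x)f'$ of the flow $x\mapsto1-(1-x)e^{-t}$. Each example satisfies all the printed hypotheses of [MT].

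1. **$Z$ infinite.** For $r=1/(2+2a)$, the density $m$ does not exist.

2. **$\hat r$ discontinuous.** Let $p=0$ and $S(x,a)=(1-x)e^{-a}+x(1+a)^{-1-x}$. The rate $r=-\partial_a\log S$ is continuous and lies between $1/(1+a)$ and $2$. But $Z(0)=1$, while $Z(x)=2-x$ for $x>0$. Starting from $\delta_{(x,0)}$, the theorem on a one-point trait space gives $\mathbb Ee^{-N_1}\to e^{-1/(1+\hat r(x))}$. Starting from $\delta_{(x_n,0)}$ with $x_n\downarrow0$ slowly, the limit is therefore $e^{-2/3}$. The problem (MP) predicts $e^{-1/2}$.

3. **$c$ discontinuous.** Let $r=1$, with $p=1/2$ at rational traits and $p=1$ elsewhere. Start from $\delta_{(0,0)}$. All traits stay rational, so the limit is $\zeta_t\delta_{y(t)}$ with $y'=(1-y)/2$. But $c(y(t))=1$ for almost every $t$, so (MP) fails.

4. **(G) fails.** Let $r=1$ and $p=\sqrt x$. Both $y=0$ and $y=\tanh^2(t/2)$ solve $y'=\sqrt y\,(1-y)$. They give two solutions $\zeta_t\delta_{y(t)}$ of (MP) starting from $\delta_0$.

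**In general, uniqueness from every $\delta_x$, for all $T$, implies (G).** Assume (H1), (H2) and (R). Replacing $p$ by $p+\varepsilon(1-p)$ replaces $c$ by $c_\varepsilon=c+\varepsilon(\hat r-c)$, which is positive and at least $c$. By Dorroh–Lumer, the closure $B_\varepsilon$ of $c_\varepsilon A$ is a Feller generator. For $h\in C_0$, the function $f_\varepsilon=(I-B_\varepsilon)^{-1}h$ lies in $D(B)$, and
$$(I-B)f_\varepsilon-h=(1-c/c_\varepsilon)(f_\varepsilon-h).$$
The right side is bounded by $2\|h\|$ and tends to $0$ wherever $c>0$.

Suppose $c(x)=0$. Then the unique solution from $\delta_x$ is $\zeta_t\delta_x$. The perturbed solution $Y^\varepsilon$ from $\delta_x$ satisfies $f_\varepsilon(x)=\int_0^\infty e^{-t}\,\mathbb E\langle Y^\varepsilon_t,h\rangle\,dt$. The proof of (a) allows mutation probabilities $p_n\to p$ uniformly, since this adds only $o(1)N_t$ to the drift. A diagonal choice of $n$ and $\varepsilon$ therefore gives $\mathbb E\langle Y^\varepsilon_t,h\rangle\to h(x)$, so $f_\varepsilon(x)\to h(x)$.

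Thus $(I-B)f_\varepsilon\to h$ weakly in $C_0$, and $I-B$ has dense range. Since $cA$ is densely defined and satisfies the positive maximum principle, the Hille–Yosida theorem [EK, Theorem 4.2.2] gives (G).

## Appendix: two cases beyond the original argument

### A. Discontinuous $p$

In Section 4, replace $pr$ by the continuous function $c$ in $\Phi_1$. It remains to prove that $\int_0^t\langle X^n_s,\psi\rangle\,ds\to0$ in $L^1$, where $\psi=(pr-c)Af$ satisfies $\hat\psi=0$. We use a corrector, as in the perturbed test function method.

For compact $K$ and $L\ge1$, put
$$\theta(x)=\frac{\int_0^L\psi S\,da}{\int_0^LS\,da},\qquad\tilde\psi=(\psi-\theta)1_{K\times[0,L]}.$$
Since $|\theta|\le C\int_L^\infty S\,da$, Lemma 2 and Dini's theorem make $\sup_n\langle\Lambda_n,|\psi-\tilde\psi|\rangle$ arbitrarily small for large $K$ and then large $L$.

The function $\varphi(x,a)=S(x,a)^{-1}\int_a^\infty(\tilde\psi S)(x,v)\,dv$ is bounded by $L\|\tilde\psi\|$. It vanishes at $a=0$, so $J_n\varphi=0$. It also satisfies $\partial_a\varphi-r\varphi=-\tilde\psi$. Dividing (1) by $n$ gives $\mathbb E|\int_0^t\langle X^n_s,\tilde\psi\rangle\,ds|\le C/n$. ∎

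### B. Uniqueness when $\inf\hat r=0$

Girsanov's theorem may not apply here, so we compare with an Euler scheme. Put $\beta=\|b\|$. For $\gamma\in C_b$ with $\gamma\le\beta$, let $V^\gamma_t$ be the transition semigroup of the process in (8). It preserves $C_b(\mathcal M(\mathcal X))$, has the branching property, and has mean measure at most $e^{\beta t}\mu Q_t$ when started from $\mu$ [P, Section II.5].

Consider bounded continuous $F$ with finite Lipschitz constant $[F]$ for the total variation norm. The branching property gives $[V_t^\gamma F]\le e^{\beta t}[F]$.

**Step 1: comparison.** Let $Y$ solve (MP) from $\mu$, with growth rate $g_s$ equal either to $g(Y_s,\cdot)$ or to a fixed function in $C_b$. Taking $f=1$ in (MP) shows that $\mathbb E\sup_{s\le T}|Y_s|^2<\infty$. We claim that
$$|\mathbb EF(Y_t)-V^\gamma_tF(\mu)|\le e^{\beta t}[F]\ \mathbb E\int_0^t\langle Y_s,|g_s-\gamma|\rangle\,ds.\tag{9}$$

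First let $F$ be a linear combination of functions $e^{-\langle\cdot,f\rangle}$ with $0\le f\in D(B)$. Put $F_s=V^\gamma_{t-s}F$. By (8) and Itô's formula,
$$\mathbb EF(Y_t)-V^\gamma_tF(\mu)=\mathbb E\int_0^t\langle Y_s,(g_s-\gamma)\,\partial F_s(Y_s)\rangle\,ds,$$
where $\partial F_s(\nu)(x)$ is the derivative in the direction $\delta_x$. This identity extends to $0\le f\in C_0$ by uniform approximation. Since $|\partial F_s|\le e^{\beta t}[F]$, it gives (9).

A general $F$ is reached by three bounded pointwise approximations, none of which increases the Lipschitz bound in the limit.

- Replace $F(\nu)$ by $F(\sum_i\langle\nu,\phi_i\rangle\delta_{x_i})$. Here the finitely many $\phi_i\in C_c$ are nonnegative, are supported near $x_i$, and satisfy $\sum\phi_i\le1$ with equality on a large compact set. The result is a function $H$ of the variables $y_i=\langle\nu,\phi_i\rangle$ that is $[F]$-Lipschitz in each.
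- Truncate each $y_i$ at a large level and mollify. Then $H$ is a $C^1$ function of the variables $e^{-y_i}\in[0,1]$.
- Approximate this function in $C^1$ by polynomials.

**Step 2: the scheme.** Fix $R>0$. Put $\delta=t/k$, $\kappa(\mu)=\|U\|(|\mu|-R)^+$, and
$$\Theta F(\mu)=e^{-\delta\kappa(\mu)}\,V_\delta^{g(\mu,\cdot)}F(\mu).$$
By (9),
$$|V^{\gamma'}_\delta F(\mu)-V^\gamma_\delta F(\mu)|\le e^{2\beta\delta}[F]\int_0^\delta\langle\mu Q_s,|\gamma'-\gamma|\rangle\,ds.$$
This shows that $\Theta F$ is continuous: if $\mu_j\to\mu$, then $\mu_jQ_s\to\mu Q_s$, and $g(\mu_j,\cdot)\to g(\mu,\cdot)$ boundedly and locally uniformly. Since $e^{-\delta\kappa(\mu)}(1+\delta\|U\||\mu|)\le e^{\delta R\|U\|}$, it also gives
$$[\Theta F]\le e^{\delta(2\beta+R\|U\|)}[F]+\delta\|U\|\,\|F\|.$$
Hence $[\Theta^iF]\le C$ for $i\le k$, uniformly in $k$.

Let $Y$ solve (MP) from $\mu$. On each interval $[i\delta,(i+1)\delta]$, apply (9) conditionally to $\Theta^{k-i-1}F$, with $\gamma=g(Y_{i\delta},\cdot)$. Telescoping gives
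$$\Big|\mathbb E\Big[e^{-\delta\sum_{i<k}\kappa(Y_{i\delta})}F(Y_t)\Big]-\Theta^kF(\mu)\Big|\le C\,\mathbb E\int_0^t\big\langle Y_s,|g(Y_s,\cdot)-g(Y_{\delta\lfloor s/\delta\rfloor},\cdot)|\big\rangle\,ds.$$
The right side tends to $0$ by path continuity and dominated convergence. Letting $k\to\infty$ and then $R\to\infty$ shows that $\mathbb EF(Y_t)$ is the same for all solutions from $\mu$.

These $F$ include the Laplace functionals, so the law of $Y_t$ is determined. Successive conditioning then determines all finite-dimensional laws. ∎
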